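# Cobordism of fold maps and immersions without the simplicity hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalmár classified oriented *simple* fold maps of codimension −1 up to cobordism by the immersion of the singular set. We treat all fold maps of codimension −1, into targets of any dimension $n\ge2$. For unoriented maps, the immersions of the singular sets are complete invariants. For oriented maps they are complete at the prime 2; we determine their kernel exactly and show that it can be nonzero. In both cases we express the cobordism group in terms of standard stable homotopy groups. We also determine the kernel of the map from simple fold cobordism to fold cobordism, and we split the unoriented fold cobordism group in every negative codimension.

## 1. Introduction

Throughout, $N$ is a manifold of dimension $n\ge 2$ that is closed or is the interior of a compact manifold. Since sources are compact, the groups for other targets are direct limits of these. Write $\dot N$ for the one-point compactification, which is $N_+$ if $N$ is closed. We identify based spaces with their suspension spectra, write $\{X,Y\}$ for stable homotopy classes, and put $P=\mathbb RP^\infty$.

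Let $q\ge1$. A *fold map* $f\colon Q^{n+q}\to N$ of a closed manifold is a smooth map whose singular points have the local form
$$(x,y)\mapsto (x,\,-y_1^2-\dots-y_i^2+y_{i+1}^2+\dots+y_{q+1}^2),\qquad x\in\mathbb R^{n-1}.$$
The *index* $i$ is normalised by $0\le i\le (q+1)/2$. Folds of index 0 are *definite*. A cobordism is a fold map of a compact manifold to $N\times[0,1]$ that is a product near the boundary. We consider three monoids of cobordism classes under disjoint union.

- $\mathrm{Fold}_q(N)$: all fold maps.
- $\mathrm{Fold}^+(N)$: $q=1$, and maps and cobordisms are *oriented*, meaning that $TQ-f^*TN$ is oriented.
- $\mathrm{Simp}(N)$: $q=1$, and maps and cobordisms are oriented and *simple*, meaning that each component of a fibre contains at most one singular point.

### The immersion invariants

Let $G_i=O(i)\times O(q+1-i)$ if $2i<q+1$, and $G_i=O(i)\wr\mathbb Z/2$ if $2i=q+1$. This group acts on $K=\mathbb R^{q+1}$ and on a line $C$ so that the quadratic form $K\to C$ above is equivariant. Let $T_i$ be the Thom space of $C$ over $BG_i$.

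By Wells [W], $\{\dot N,T_i\}$ is the cobordism group of codimension one immersions into $N$ with normal bundle induced from $C$. Restricting $f$ to its folds of index $i$ gives Kalmár's invariants [K1, K3]
$$\sigma_i\colon \mathrm{Fold}_q(N)\to\{\dot N,T_i\}.$$

For oriented maps with $q=1$ the groups are $SO(2)$ and $\langle s\rangle\times\{\pm1\}$. Here $s$ exchanges the coordinates of $K$ and acts by $-1$ on $C$, while $\{\pm 1\}$ acts trivially on $C$. The Thom spaces are
$$T_0^+=\Sigma(\mathbb CP^\infty_+),\qquad T_1^+=P\wedge P_+,$$
and we write $\sigma^+=(\sigma_0^+,\sigma_1^+)$ for the invariants.

### Previous results

The main theorem of Kalmár [K1] is that the immersion of the indefinite folds gives an isomorphism $\mathrm{Simp}(N)\cong\{\dot N,\Sigma (P_+)\}$. He also proved that the natural map
$$\phi\colon\mathrm{Simp}(N)\to\mathrm{Fold}^+(N)$$
is injective for $N=\mathbb R^n$ with $n=1,2,3,5,6$. Without simplicity, the best results I know are the following.

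- The invariant $\sigma^+$ is injective for $N=\mathbb R^2$ [K1], for $N=\mathbb R^3$ [K2], and for $N=\mathbb R^4$ (Sadykov, as reported in [K2]). The first two groups are $(\mathbb Z/2)^2$ and $\mathbb Z\oplus\mathbb Z/2\oplus\mathbb Z/4$.
- Kalmár [K3, K4] gave complete invariants for $N=\mathbb R^n$ when the folds of maps and cobordisms are cooriented, which is automatic for even $q$. Besides immersions, these invariants include a partially framed bordism class of the source.
- Ando [An2] and Sadykov [S1] represented fold cobordism by a Thom spectrum. Sadykov [S2], working with oriented maps, split off the summands of index $0<i<(q+1)/2$; see also [An2]. For odd $q$ this leaves the middle index unsplit, and for $q=1$ it splits off nothing.

### New results

Let $\tau\colon P_+\to S^0$ be the transfer of the universal double cover. Split $P_+\simeq S^0\vee P$, with $P$ the fibre of the augmentation. Then $\tau=(2,\lambda)$, where $\lambda\colon P\to S^0$ is the Kahn–Priddy map. Let $t\colon\Sigma(\mathbb CP^\infty_+)\to S^0$ be the circle transfer. Let $MTO(k)$ and $MTSO(k)$ be the Thom spectra of $-\gamma_k$ over $BO(k)$ and $BSO(k)$.

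**Theorem A (oriented maps).**

1. The kernel of $\sigma^+$ is isomorphic to the odd part of the finite group
$$\operatorname{coker}\big(t_*\colon\{\Sigma\dot N,\Sigma(\mathbb CP^\infty_+)\}\to\{\Sigma\dot N,S^0\}\big).$$
In particular, $\sigma^+$ is injective at the prime 2 for every $N$.
2. $\mathrm{Fold}^+(N)$ is a finitely generated abelian group, determined by
$$\mathrm{Fold}^+(N)_{(2)}\cong\{\dot N,\Sigma(\mathbb CP^\infty_+)\}_{(2)}\oplus\{\dot N,P\wedge P\}\oplus\ker\big(\lambda_*\colon\{\dot N,P\}\to\{\dot N,S^0\}\big),$$
$$\mathrm{Fold}^+(N)[\tfrac12]\cong\{\dot N,\Sigma MTSO(2)\}[\tfrac12].$$
3. There is a sequence
$$0\to\mathrm{Fold}^+(\mathbb R^n)\xrightarrow{\sigma^+}\pi^s_{n-1}(\mathbb CP^\infty_+)\oplus\pi_n^s(P\wedge P_+)\to\pi_n^s\to0$$
that is exact at 2 for all $n\geq2$, and exact integrally for $2\le n\le24$.
4. The invariant $\sigma^+$ is not injective for $N=L(3,1)\times S^1$.

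The formula away from 2 in part 2 follows at once from the known spectrum. It is included to complete the description.

Let $j\colon S^1\to P$ be the bottom cell, and let $\iota\colon P\to\mathbb CP^\infty$ be induced by $\{\pm1\}\subset SO(2)$.

**Theorem B (simple maps).** Two oriented simple fold maps into $N$ are cobordant as oriented fold maps if and only if their invariants $\sigma^+$ agree. Moreover,
$$\ker\phi\cong\big\{x\in\{\dot N,S^1\wedge P\}\ :\ (1\wedge\iota)x=0,\ (j\wedge1)x=0\big\}.$$
For $N=\mathbb R^4$ this kernel is $\mathbb Z/4$. For $N=\mathbb R^n$ it is nonzero whenever $n\equiv4\pmod 8$.

**Theorem C (unoriented maps).**

1. For every $q\ge1$ and every $N$ there is a split exact sequence
$$0\to\{\dot N,\Sigma MTO(q+1)\}\to\mathrm{Fold}_q(N)\xrightarrow{(\sigma_i)}\bigoplus_{1\le i\le(q+1)/2}\{\dot N,T_i\}\to0 .$$
2. For $q=1$ and every $N$, the map $(\sigma_0,\sigma_1)$ is injective.

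Thus the immersion invariants are complete in codimension −1 once both hypotheses of [K1], simplicity and orientation, are dropped. Theorem C(1) includes the middle index for odd $q$.

## 2. The classifying spectrum

This section is essentially due to Ando and Sadykov [An2, S1, S2]. We derive the form we need, which allows open targets and involves no group completion.

Let $V,W$ be vector spaces with $\dim V=\dim W+q$. Let $\Omega(V,W)$ be the set of pairs
$$(A,H)\in\operatorname{Hom}(V,W)\times\operatorname{Hom}(S^2V,W)$$
such that either $A$ is onto, or $A$ has corank one and $H$ induces a nondegenerate form on $\ker A$ with values in $\operatorname{coker}A$. This set is open. It is connected because the non-surjective $A$ have codimension $q+1\ge2$.

A smooth map $f$ is a fold map exactly when its 2-jet $(df,d^2f)$, formed using connections, lies in $\Omega$. A *formal fold map* is a continuous map $f\colon Q\to N$ with a section of $\Omega(TQ,f^*TN)$. We use the following h-principle, which builds on work of Eliashberg.

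**Ando's theorem** [An1, Theorem 0.1]. *Suppose the source has no boundary and the target has dimension at least 2. A formal fold map that is the jet of a fold map near a closed set is homotopic, relative to a neighbourhood of that set, to the jet of a fold map.*

We stabilise by $(A,H)\mapsto(A\oplus1,H\oplus0)$.

**Lemma 2.1.** Let $m=\dim V\ge3$, $\Omega=\Omega(V,W)$ and $\Omega'=\Omega(V\oplus\mathbb R,W\oplus\mathbb R)$. Then the pair $(\Omega',\Omega)$ is $m$-connected.

*Proof.* Let $\ell\colon\Omega'\to(V\oplus\mathbb R)^*$ give the last component of $A$. The set $Z=\ell^{-1}(0)$ is a closed submanifold of codimension $m+1$. It is nonempty: take $A$ onto $W$, and take the last component of $H$ positive definite.

On $\Omega'\setminus Z$ the map $\ell$ is $GL(V\oplus\mathbb R)$-equivariant, so it is a fibre bundle over $(V\oplus\mathbb R)^*\setminus0\simeq S^m$. In the fibre over the last coordinate, write
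$$A=\begin{pmatrix}A_0&b\\0&1\end{pmatrix},\qquad H=(H_W,H_{\mathbb R}).$$
The only condition on these entries is $(A_0,(H_W-bH_{\mathbb R})|_V)\in\Omega$. So the fibre is the product of $\Omega$ with a vector space, and $\pi_k(\Omega'\setminus Z,\Omega)\cong\pi_k(S^m)$.

By general position this group surjects onto $\pi_k(\Omega',\Omega)$ for $k\le m$. It vanishes for $k<m$. For $k=m$ it is generated by a small sphere linking $Z$, and that sphere is null-homotopic in $\Omega'$. ∎

Put
$$B=\operatorname*{colim}_k\ EO(k+q)\times_{O(k+q)}\Omega(\mathbb R^{k+q},\mathbb R^k).$$
This space carries the virtual bundle $\xi=\gamma_{k+q}-\mathbb R^k$. Let $F_q$ be the Thom spectrum of $-\xi$. Define $F^+$ in the same way, with $q=1$ and $SO$ in place of $O$.

**Proposition 2.2.** $\mathrm{Fold}_q(N)\cong\{\dot N,F_q\}$ and $\mathrm{Fold}^+(N)\cong\{\dot N,F^+\}$.

*Proof.* A stable formal fold structure on $f\colon Q\to N$ is a section of $\Omega(TQ\oplus\mathbb R^k,f^*TN\oplus\mathbb R^k)$ for large $k$. After adding a normal bundle of $N$, this is a lift of $TQ-f^*TN$ to $(B,\xi)$. By the Pontryagin–Thom construction, $\{\dot N,F_q\}$ is therefore the cobordism group of stable formal fold maps into $N$.

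By Lemma 2.1 and obstruction theory, every stable structure is homotopic to an unstable one. By Ando's theorem it is then homotopic to the jet of a fold map. So the map $\mathrm{Fold}_q(N)\to\{\dot N,F_q\}$ is onto.

For injectivity, take a stable formal cobordism between two fold maps. Apply the same two steps to its interior, with target $N\times(0,1)$, relative to the collars. Orientations are unaffected throughout. ∎

Now stratify $B$, using finite-dimensional approximations to form tubular neighbourhoods.

The stratum $B_{\rm reg}$ where $A$ is onto is $BO(q)$, and there $\xi=\ker A$. A point of the stratum $B_i$ of index $i$ consists, up to contractible choices, of a line $C\subset\mathbb R^\infty$, a $(q+1)$-plane $K$, and a nondegenerate $C$-valued form of index $i$ on $K$. Hence $B_i\simeq BG_i$.

On $B_i$ we have $\xi=K-C$. The normal bundle of $B_i$ is $\operatorname{Hom}(K,C)$, which the form identifies with $K$. Collapsing onto a neighbourhood of $B_i$ therefore gives a map $F_q\to T_i$. It sends a formal fold map transverse to $B_i$ to its singular set $S_i$, with the induced stable isomorphism $TS_i\oplus C\cong f^*TN$. For a fold map this is the isomorphism given by the immersion $f|S_i$. So the collapse induces $\sigma_i$.

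The union $B_{\rm reg}\cup B_0$ is the homotopy pushout of
$$B_{\rm reg}\leftarrow S(K)\to B_0\simeq BO(q+1).$$
Moving off $B_0$ in the direction $v\in S(K)$ changes the kernel from $K$ to $v^\perp$. The left map is thus the standard equivalence $S(\gamma_{q+1})\simeq BO(q)$. It follows that $B_{\rm reg}\cup B_0\simeq B_0$, with Thom spectrum $\Sigma MTO(q+1)$. We obtain cofibre sequences
$$MTO(q)\to F_q\to\bigvee_{i\ge0}T_i,\tag{1}$$
$$\Sigma MTO(q+1)\to F_q\to\bigvee_{i\ge1}T_i,\tag{2}$$
$$BO(q+1)_+\xrightarrow{c}MTO(q)\to\Sigma MTO(q+1).\tag{3}$$
The first map in (1) factors through the second map in (3).

Sequence (3) is the standard one of [GMTW, §3]. Up to sign, $c$ is the fibrewise Pontryagin–Thom map of the sphere bundle $BO(q)\to BO(q+1)$. Its composite with $MTO(q)\to BO(q)_+$ is therefore the Becker–Gottlieb transfer.

The oriented versions hold as well. Since $MTSO(1)=S^{-1}$, sequence (1) becomes
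$$S^{-1}\to F^+\to T_0^+\vee T_1^+\xrightarrow{\partial}S^0.\tag{4}$$
On $T_0^+$ the map $\partial$ is the connecting map for $S^{-1}\to\Sigma MTSO(2)$, which is $\pm t$ (see [MS]).

## 3. Proof of Theorem A

We use the Kahn–Priddy theorem [KP] in the following form.

*The composite $\lambda j$ is $\eta$. If $Y$ is a connected CW complex, every stable map $Y\to S^0_{(2)}$ factors through $\lambda$.*

The second statement holds because $\Omega^\infty\lambda\colon QP\to Q_0S^0$ has a 2-local section. Szűcs [Sz] used this theorem to compute fold cobordism groups in codimension $+1$. Here the key point is that the indefinite folds are attached in (4) by a map containing $\lambda$.

**Lemma 3.1.** The map $\partial$ is nonzero on $\pi_1^s(T_1^+)=\mathbb Z/2$.

*Proof.* We have $\pi_1^s(T_0^+\vee T_1^+)=\mathbb Z\oplus\mathbb Z/2$. By (4), it suffices to show that $(0,1)$ does not come from $\pi_1F^+$.

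An element of $\pi_1F^+$ is represented by a closed oriented surface $Q$ with a stable formal fold map to $\mathbb R$, which we take transverse to the strata. Its image counts the definite points with signs and the indefinite points modulo 2.

Together these points are the degeneracy locus of a generic bundle map $TQ\oplus\mathbb R^k\to\mathbb R^{k+1}$. Their number is congruent modulo 2 to $w_2(TQ)[Q]$, which is zero because $Q$ is orientable. So the image is never $(0,1)$. ∎

Stably $T_1^+\simeq P\vee(P\wedge P)$. Hence
$$T_0^+\vee T_1^+\simeq Y\vee P,\qquad Y=\Sigma(\mathbb CP^\infty_+)\vee(P\wedge P).$$

**Lemma 3.2.** After localising at 2 and composing with a self-equivalence of $Y\vee P$, the map $\partial$ becomes $(0,\lambda)$.

*Proof.* By Kahn–Priddy, $\partial|Y=\lambda u$ and $\partial|P=\lambda e$ for some stable maps $u\colon Y\to P$ and $e\colon P\to P$. Let $w$ generate $H^1(P;\mathbb Z/2)$, and write $e^*w^k=c_kw^k$. Lemma 3.1 gives $c_1=1$.

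If $2^r$ is the largest power of 2 dividing $k$, then $Sq^{2^r}w^k=w^{k+2^r}$, so $c_k=c_{k+2^r}$. Iterating this step leads from any $k$ to all sufficiently large powers of 2. Hence every $c_k$ equals $c_1=1$, and $e$ is an equivalence.

The map $(y,x)\mapsto(y,uy+ex)$ is then a self-equivalence of $Y\vee P$. Its composite with $(0,\lambda)$ is $\partial$. ∎

**Part 1.** By (4), $\ker\sigma^+$ is the cokernel of
$$\partial_*\colon\{\Sigma\dot N,T_0^+\vee T_1^+\}\to\{\Sigma\dot N,S^0\}.$$
The target is finite because $\Sigma\dot N$ is a connected finite complex. At 2 the map is onto, by Lemma 3.2 and Kahn–Priddy. After inverting 2, the spectrum $T_1^+$ is contractible and $\partial=\pm t$. This proves part 1.

**Part 2.** Finite generation follows from (4). At 2, part 1 identifies $\mathrm{Fold}^+(N)$ with the kernel of $\partial_*$ on $\{\dot N,Y\vee P\}$, and Lemma 3.2 computes this kernel. Away from 2, use the oriented version of (2) and the contractibility of $T_1^+[\frac12]$.

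**Part 3.** We have seen that $\partial_*$ is onto the 2-primary part of $\pi_m^s$ for all $m>0$. By (4), it remains to show that the image of $t_*$ contains the odd torsion of $\pi_m^s$ for $m\le25$.

In this range the odd torsion is generated by the image of $J$ and the 3-primary classes $\beta_1,\ \alpha_1\beta_1,\ \beta_1^2,\ \alpha_1\beta_1^2$. Here $\beta_1=\pm\langle\alpha_1,\alpha_1,\alpha_1\rangle\in\pi_{10}^s$ (see [R], in particular Appendix A3). The image of $t_*$ is an ideal of $\pi_*^s$, so it suffices to treat the image of $J$ and $\beta_1$.

Becker and Schultz [BS] identify $\Omega^\infty t$ with the forgetful map from stable $S^1$-equivariant self-maps of the spheres $S(\mathbb C^k)$ to all stable self-maps. Unitary maps are equivariant, so the complex $J$-homomorphism factors through $t_*$. Its image contains the odd part of the image of $J$.

For $\beta_1$, localise at 3. Stably $\Sigma\mathbb CP^3\simeq(S^3\cup_{\alpha_1}e^7)\vee S^5$. The cofibre of $t$ is $\Sigma^2MTSO(2)$, whose Thom class $U$ satisfies $\mathcal P^1U=-c_1^2U\ne0$, where $c_1$ is now the first Chern class. Hence $t|S^3=\pm\alpha_1$. Composing $t$ with a coextension $S^{10}\to S^3\cup_{\alpha_1}e^7$ of $\alpha_1$ gives $\pm\langle\alpha_1,\alpha_1,\alpha_1\rangle$, as required.

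**Part 4.** The lens space $L(3,1)$ is parallelisable, so its top cell splits off stably. Hence for $N=L(3,1)\times S^1$ the Moore space $M=S^3\cup_3e^4$ is a stable retract of $\Sigma\dot N$.

Extend the element $\alpha_1\in\pi_3^s$ of order 3 to a map $g\colon M\to S^0$. Suppose that $g=tg'$. Then $g'|S^3$ is killed by 3 and lies in
$$\pi_3^s(\Sigma(\mathbb CP^\infty_+))=\mathbb Z\oplus\mathbb Z/2.$$
So $g'|S^3=0$, contradicting $\alpha_1\neq0$. Since $\{M,S^0\}$ is a 3-group, the cokernel in part 1 has nonzero 3-torsion. ∎

**Comparison with known cases.** For $N=\mathbb R^2$ and $\mathbb R^3$ the kernel of $\lambda_*$ is zero, and $\pi_n^s(P\wedge P)$ is $\mathbb Z/2$ and $\mathbb Z/4$ respectively. Theorem A gives $(\mathbb Z/2)^2$ and $\mathbb Z\oplus\mathbb Z/2\oplus\mathbb Z/4$. These agree with the computations by singular fibres in [K1, K2].

## 4. Proof of Theorem B

By [K1, Theorem 2.1 and its proof], the class in $\mathrm{Simp}(N)$ corresponding to $z\in\{\dot N,\Sigma(P_+)\}$ has the following representative.

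Represent $z$ by a cooriented immersion $S^{n-1}\looparrowright N$ of a closed manifold $S$, with a double cover $\tilde S\to S$. Take a Morse function on the 2-sphere with two minima, one saddle and one maximum. Choose it invariant under a half-turn that exchanges the minima and fixes the other two critical points. Apply it fibrewise on $\tilde S\times_{\mathbb Z/2}S^2$, with values in the normal direction of the immersion.

Write $z=(a,x)$ with $a\in\{\dot N,S^1\}$ and $x\in\{\dot N,S^1\wedge P\}$. Split $\mathbb CP^\infty_+\simeq S^0\vee\mathbb CP^\infty$ in the same way as $P_+$.

The saddles form $S$, with structure group $\{\pm1\}$. Therefore
$$\sigma_1^+\phi(z)=\big(ja,\ (j\wedge1)x\big).$$

The minima form $\tilde S$, with trivial kernel bundle. They contribute the transfer of $z$, namely $(2a+(1\wedge\lambda)x,\,0)$. The maxima form $S$, with kernel bundle $\tilde S\times_{\pm1}\mathbb R^2$ and the opposite coorientation. Reversing the coorientation reflects the suspension coordinate, so the maxima contribute $-(a,(1\wedge\iota)x)$. Up to an overall sign,
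$$\sigma_0^+\phi(z)=\big(a+(1\wedge\lambda)x,\ -(1\wedge\iota)x\big).$$

It follows that $\sigma^+\phi(z)=0$ if and only if
$$a=-(1\wedge\lambda)x,\qquad(1\wedge\iota)x=0,\qquad(j\wedge1)x=0.\tag{5}$$
Indeed, the remaining condition $ja=0$ follows from these, because $ja=-(1_P\wedge\lambda)(j\wedge1)x$.

The group $\{\dot N,S^1\wedge P\}$ is a finite 2-group, so any $z$ satisfying (5) has 2-power order. By Theorem A(1), $\ker\sigma^+$ has odd order. Hence $\phi(z)=0$. Thus $\ker\phi=\ker(\sigma^+\phi)$, and this kernel is described by (5). This proves the first two assertions.

Now let $N=\mathbb R^n$, and regard $x$ as an element of $\pi_{n-1}^s(P)$. Since $2j=0$, the map $j\wedge1$ kills every multiple of 2.

*The case $n=4$.* We have $\pi_3^s(P)=\mathbb Z/8$ and $\pi_3^s(\mathbb CP^\infty)=0$ [L]. Because $\mathbb RP^3$ is parallelisable, a generator $x_0$ has nonzero Hurewicz image modulo 2. Then so does $(j\wedge1)x_0$. The kernel is therefore generated by $2x_0$ and is $\mathbb Z/4$.

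*The case $n=8k+4$.* Adams' element $\mu\in\pi_{8k+1}^s$ satisfies $2\mu=0$ and $\eta^2\mu\ne0$ [Ad, §12]. For $k=0$ it is $\eta$. Put $x=j\eta\mu$. Then $x\neq0$, because $\lambda x=\eta^2\mu$. Also $\iota x=0$, because $\iota j=0$.

Let $p\colon\mathbb RP^2\to S^2$ be the pinch map. Since $2\mu=0$, we can write $\mu=p\tilde\mu$ with $\tilde\mu\in\pi_{8k+3}^s(\mathbb RP^2)$. Stably, twice the identity of $\mathbb RP^2$ is $j\eta p$. Hence $x$ is the image of $2\tilde\mu$, and $(j\wedge1)x=0$. So $x$ gives a nonzero element of $\ker\phi$. ∎

## 5. Proof of Theorem C

### The splitting

Fix $i\ge1$. An element of $\{\dot N,T_i\}$ is represented by an immersion $g\colon S\looparrowright N$ with normal bundle $C$, a Euclidean bundle $K$ of rank $q+1$, and a fibrewise quadratic form $H\colon K\to C$ of index $i$. In a local isometric trivialisation of $C$, the form $H$ has eigenvalues $\pm1$.

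Extend $g$ to a codimension zero immersion $\hat g$ of the total space of $C$. On the projective bundle $Q=\mathbb P(K\oplus\mathbb R)$ define
$$\psi\colon Q\to C,\qquad\psi[v:r]=\frac{H(v)}{|v|^2+r^2},\qquad f=\hat g\psi .$$

The singular points of $f$ are the fibrewise critical points of $\psi$, that is, the projectivised eigenspaces of $H\oplus0$. At all of them $df$ has corank one and cokernel $C$. They form two sets.

- The first is $\mathbb P(0\oplus\mathbb R)=S$. Here $\psi=0$, and $f$ has folds of index $i$ with the given data $(g,K,C,H)$.
- The second is a compact set $S'$ on which $|\psi|=1$.

Regard $\psi(x)$ as a vertical tangent vector of $C$ at the point $\psi(x)$, and let $\nu(x)\in T_{f(x)}N$ be its image under $d\hat g$. Choose a metric on $Q$ and consider
$$\big(df,\ d^2f+R\,\langle\cdot,\cdot\rangle\,\nu\big),\qquad R\gg0 .$$
The added term vanishes on $S$. On $S'$ the vector $\nu$ spans the cokernel, so for large $R$ the induced form on $\ker df$ is definite. This pair is therefore a formal fold map. Its indefinite locus is exactly $S$, where it is transverse to $B_i$ and has the given data.

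The construction is additive and applies equally to cobordisms of immersions. By Proposition 2.2 it defines a homomorphism $s_i\colon\{\dot N,T_i\}\to\mathrm{Fold}_q(N)$. We have $\sigma_is_i=\mathrm{id}$, and $\sigma_ks_i=0$ for $k\ge1$, $k\ne i$. So $(\sigma_i)_{i\ge1}$ is split surjective.

Apply this also to $N\times\mathbb R$, whose compactification is $\Sigma\dot N$. The long exact sequence of (2) then shows that $\{\dot N,\Sigma MTO(q+1)\}\to\mathrm{Fold}_q(N)$ is injective. This proves part 1.

### Completeness in codimension −1

By (1), the kernel of $(\sigma_0,\sigma_1)$ is the image of $\{\dot N,MTO(1)\}$. By (3), part 2 therefore follows from the next lemma.

**Lemma 5.1.** For every finite based complex $X$, the map $c_*\colon\{X,BO(2)_+\}\to\{X,MTO(1)\}$ is onto.

This can also be deduced from the mod 2 Whitehead conjecture [KuP] and the splitting of Kashiwabara and Zare [KZ]. We give a direct proof.

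*Proof.* We use the stable Hopf invariant [CR, Kl]
$$h\colon\{X,Y\}\to\{X,D_2Y\},\qquad D_2Y=(Y\wedge Y)_{h\mathbb Z/2}.$$
The tom Dieck splitting identifies $\{X,D_2Y\}$ with the group of $\mathbb Z/2$-equivariant stable maps $X\to Y\wedge Y$ that vanish on geometric fixed points. By definition, $h(f)$ corresponds to $(f\wedge f)\Delta_X-\Delta_Yf$. The definition gives $h(0)=0$ and
$$\operatorname{tr}h(f)=(f\wedge f)\Delta_X-\Delta_Yf,\tag{6}$$
$$h(gf)=h(g)f+D_2(g)h(f),\tag{7}$$
where $\operatorname{tr}\colon D_2Y\to Y\wedge Y$ is the transfer. For $Y=S^0$ we have $D_2Y=P_+$ and $\operatorname{tr}=\tau$.

*Step 1: reduction to transfers.* There is a cofibre sequence $MTO(1)\to P_+\xrightarrow{\tau}S^0$. For $b\in\{\Sigma X,S^0\}$, formula (6) gives $\tau h(b)=-b$, because the reduced diagonal of a suspension is null. So $\tau_*$ is onto $\{\Sigma X,S^0\}$. Hence $\{X,MTO(1)\}$ maps isomorphically onto the kernel of $\tau_*$ in $\{X,P_+\}$.

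Let $d\colon BO(2)_+\to BO(1)_+=P_+$ be the Becker–Gottlieb transfer. It now suffices to show that every $y\in\{X,P_+\}$ with $\tau y=0$ factors through $d$.

*Step 2: $h(\tau)$ is the identity of $P_+$.* Let $E\to P$ be the universal double cover. The equivariant map $(\tau\wedge\tau)\Delta$ is the transfer of $E\times_PE\to P$, where $\mathbb Z/2$ exchanges the factors.

This cover is the disjoint union of the diagonal and a copy of $E$ with its free action. The diagonal contributes $\Delta\tau$. Under the tom Dieck splitting, the free part contributes the classifying map of $E\to P$, which is the identity.

*Step 3: three transfers of $h(y)$.* Let $D=O(1)\wr\mathbb Z/2\subset O(2)$, so that $D_2(P_+)=BD_+$. Let $a\in D$ be the reflection in the first factor, and let $s\in D$ be the exchange of coordinates. Write
$$\operatorname{tr}_a,\ \operatorname{tr}_s\colon BD_+\to P_+,\qquad \operatorname{tr}_1\colon BD_+\to S^0$$
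for the transfers to $\langle a\rangle$, $\langle s\rangle$ and the trivial group. Then
$$\operatorname{tr}_s=D_2(\tau),\qquad\operatorname{tr}_a=(1\wedge\tau)\operatorname{tr},\qquad\operatorname{tr}_1=\tau\operatorname{tr}_a.$$

Suppose $\tau y=0$, and put $z=h(y)\in\{X,BD_+\}$. By (7) and Step 2,
$$0=h(\tau y)=y+\operatorname{tr}_sz.$$

Let $u\colon S^0\to P_+$ be the inclusion of a point. The map $(1\wedge\tau)\Delta$ is the transfer $P_+\to E_+$ followed by the projection to $P_+$. Since $E$ is contractible, it equals $u\tau$. Thus (6) gives
$$\operatorname{tr}_az=(y\wedge\tau y)\Delta_X-u\tau y=0.$$
Consequently $\operatorname{tr}_1z=0$ as well.

*Step 4: the double coset formula.* As a $D$-complex, the circle $O(2)/O(1)$ has two orbits of vertices, with stabilisers $\langle a\rangle$ and $\langle s\rangle$, and one free orbit of edges. Let $\rho\colon BD_+\to BO(2)_+$ be induced by the inclusion. Feshbach's double coset formula [F] gives
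$$d\rho=\operatorname{tr}_a+\operatorname{tr}_s-u\operatorname{tr}_1 .$$
By Step 3, $d\rho z=-y$. So $y$ factors through $d$. ∎

This completes the proof of Theorem C.
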